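# A one-page proof of the Ding–Xin rigidity theorem for Lagrangian self-shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Xin proved that every entire solution of $\log\det D^2u=\frac12x\cdot Du-u$ with $D^2u>0$ is quadratic. We prove this in one page, using only calculus and Hopf's maximum principle. Properness of $u$ follows from one change of variables. Rigidity then follows from an exact identity for the product of $u$ and its Legendre transform. The method extends to every elliptic operator $F(D^2u)$ for which $F^{ij}u_{ij}$ is bounded.

## 1. Introduction

**Theorem 1** (Ding–Xin [DX]). *Let $n\ge1$, and let $u\in C^\infty(\mathbb R^n)$ satisfy $D^2u>0$ and*
$$
\log\det D^2u=\tfrac12\,x\cdot Du-u. \tag{1}
$$
*Then $u(x)=u(0)+\frac12\langle D^2u(0)x,x\rangle$.*

Geometrically, every entire space-like Lagrangian self-shrinking graph in $(\mathbb R^{2n},\sum dx_i\,dy_i)$ is flat.

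### Previous results

Huang–Wang [HW] and Chau–Chen–Yuan [CCY] proved Theorem 1 under an inverse quadratic lower bound on $D^2u$. The strategy of [CCY], which we also follow, is to show that the phase $\phi=\log\det D^2u$ is constant. It rests on the fact that $\phi$ solves a linear elliptic equation $L\phi=0$ with no zeroth-order term. I know of two proofs of the full theorem.

* **Ding–Xin [DX]** show that $u$ is proper by analysing its asymptotic slopes and proving a measure estimate for its Hessian on slices of a half-cylinder. They then use an integrability lemma and a weighted integration by parts with cutoffs. The case $n=1$ is treated separately.
* **W. Wang [W2]** gives a pointwise proof, which also covers Hessian quotients; see also [W1]. Four lemmas, starting from a blow-up analysis of a differential inequality for spherical means, control the growth of $u$, $|Du|$ and $u^-$. These bounds are used to verify a barrier of the form $(x\cdot Du-u+C)\log(\hat u+C)+C'\hat u$, where $\hat u=u-Du(0)\cdot x$.

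Two related theorems have hypotheses that are not available in Theorem 1. Chen–Qiu [CQ] treat space-like self-shrinkers with complete induced metric. Pan–Wang [PW] treat a class of operators that are bounded above, which excludes $\log\det$.

### What is new

Put $v=x\cdot Du-u$, the Legendre transform of $u$ evaluated at $Du(x)$. The proof rests on two observations.

1. Equation (1) says $e^{-u/2}=e^{-v/2}\det D^2u$. The substitution $y=Du(x)$ therefore gives $\int e^{-u/2}<\infty$, so $u$ is proper.
2. The product $uv$ satisfies $L(uv)=\frac12(u+v)(2n+4-u-v)$. It therefore serves as a barrier without any growth estimates.

Section 2 contains the whole proof, for all dimensions at once. It needs no integration by parts, no ODE analysis and no Hessian estimate. Section 3, which is not needed for Theorem 1, uses the same method to strengthen the general theorem of [W2].

Some ingredients have precedents. Wang's barrier is also a product involving $v$. Cutting off by $t-u$ is Pogorelov's classical device. Maximum points of a different test function are confined to a fixed compact set in [PW]. The reading of (1) as a transport equation is familiar from work on the functional Blaschke–Santaló inequality [KW, CKLR].

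We quote only the following result.

**Hopf's maximum principle** ([GT, Theorem 3.5], applied on balls). *Let $L=a^{ij}\partial_{ij}+b^i\partial_i$ have continuous coefficients on $\mathbb R^n$, with $(a^{ij})$ positive definite at each point. If $f\in C^2(\mathbb R^n)$ satisfies $Lf=0$ and attains its supremum, then $f$ is constant.*

## 2. Proof of Theorem 1

Repeated indices are summed, and $(u^{ij})=(D^2u)^{-1}$. Set
$$
v=x\cdot Du-u,\qquad \phi=\log\det D^2u=\tfrac12(v-u).
$$

**Step 1: $u$ is proper.** By convexity, $u(\xi)\ge \xi\cdot Du(x)-v(x)$ for all $x$ and $\xi$. Maximizing over $|\xi|\le1$ gives
$$
v\ge |Du|-M,\qquad M:=\max_{|\xi|\le1}u(\xi). \tag{2}
$$
Since $D^2u>0$, the map $x\mapsto y=Du(x)$ is injective. Hence, by (1) and (2),
$$
\int_{\mathbb R^n}e^{-u/2}\,dx=\int_{\mathbb R^n}e^{-v/2}\det D^2u\,dx\le\int_{\mathbb R^n}e^{(M-|y|)/2}\,dy<\infty .
$$
So each open convex set $\{u<t\}$ has finite volume. It is therefore bounded, because the convex hull of a fixed ball and a distant point has arbitrarily large volume. As $v\ge-M$, the set
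$$
K=\{u+v\le 2n+4\}
$$
is compact. It contains the origin.

**Step 2: an identity.** Let $L=u^{ij}\partial_{ij}-\frac12x\cdot D$. Differentiating $v$ and $\phi=\frac12(v-u)$ gives
$$
v_i=x_ku_{ki},\qquad \phi_i=\tfrac12(x_ku_{ki}-u_i),\qquad \phi_{ij}=\tfrac12x_ku_{ijk}. \tag{3}
$$
Differentiating $\phi=\log\det D^2u$ gives $\phi_k=u^{ij}u_{ijk}$. Thus $L\phi=0$, and
$$
Lv=Lu=n-\tfrac12(u+v),\qquad u^{ij}u_iv_j=x\cdot Du=u+v.
$$
Therefore
$$
L(uv)=uLv+vLu+2u^{ij}u_iv_j=\tfrac12(u+v)(2n+4-u-v). \tag{4}
$$
In particular, $L(uv)<0$ outside $K$.

**Step 3: the maximum principle.** Fix $p\in\mathbb R^n$. For $t>\max\{0,M,u(p)\}$, consider
$$
G=(t-u)(t+v)=t^2+2t\phi-uv .
$$
By (2), $t+v>0$. So $G(p)>0$, while $G\le0$ outside the bounded set $\{u<t\}$. Hence $G$ attains a positive global maximum at some point $q$. There $0\ge LG=-L(uv)$, so $q\in K$. The inequality $G(p)\le G(q)$ now gives
$$
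2t\,\phi(p)-u(p)v(p)\le 2t\max_K\phi+\max_K|uv| .
$$
Divide by $2t$ and let $t\to\infty$ to get $\phi(p)\le\max_K\phi$. Since $p$ was arbitrary, $\phi$ attains its supremum. By Hopf's principle, $\phi$ is constant.

Now (3) gives $Du(0)=0$ and $x\cdot Du_{ij}=0$. So $D^2u$ is constant along rays from the origin, and hence equals $D^2u(0)$ everywhere. This proves Theorem 1. $\qquad\blacksquare$

## 3. Other operators

**Theorem 2.** *Let $F$ be a $C^1$ function on the positive definite symmetric $n\times n$ matrices. Let $u\in C^3(\mathbb R^n)$ satisfy $D^2u>0$ and*
$$
F(D^2u)=\tfrac12\,x\cdot Du-u .
$$
*Suppose that the symmetric matrix $(a^{ij})=DF(D^2u)$ is positive definite at every point, and that $a^{ij}u_{ij}\le N$ for a constant $N$. Then $u(x)=u(0)+\frac12\langle D^2u(0)x,x\rangle$.*

Theorem 1.2 of [W2] assumes ellipticity, the growth condition $e^{F(B)}\le C((\operatorname{tr}B)^k+1)$, and a bound on the norm of $DF(B)B$. Theorem 2 drops the growth condition and replaces the norm by the trace.

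*Proof.* Keep $v$, $M$ and $\phi=\frac12(v-u)$ as before, so that (2) and (3) still hold. Put $L=a^{ij}\partial_{ij}-\frac12x\cdot D$. The equation gives $\phi_k=a^{ij}u_{ijk}$, so by (3),
$$
L\phi=0,\qquad Lu_k=-\tfrac12u_k,\qquad Lv=Lu\le N-\tfrac12(u+v). \tag{5}
$$

*Properness.* Let $w=u-u(0)-Du(0)\cdot x\ge0$. By convexity, $x\cdot Dw\ge w$, so $Lw\le N-\frac12w$. Also $w(x)\ge c|x|$ for $|x|\ge1$, where $c=\min_{|\xi|=1}w(\xi)>0$.

Suppose that $u(p_j)\le C$ along a sequence with $|p_j|\to\infty$. We may assume that $p_j/|p_j|\to-e$ for a unit vector $e$. Divide the inequality
$$
C\ge u(x)+Du(x)\cdot(p_j-x)
$$
by $|p_j|$ and pass to the limit. This shows that $h:=e\cdot Du\ge0$ everywhere. Since $D^2u>0$, in fact $h(x)>h(x-e)\ge0$.

For $\varepsilon>0$, the function $h+\varepsilon w$ attains its minimum. At a minimum point, (5) gives
$$
0\le L(h+\varepsilon w)\le\varepsilon N-\tfrac12(h+\varepsilon w).
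$$
So $w\le2N$ and $h\le2N\varepsilon$ at that point. This is impossible for small $\varepsilon$, because $h$ has a positive minimum on the compact set $\{w\le2N\}$. Hence all sublevel sets of $u$ are bounded, and $K'=\{u+v\le6N\}$ is compact.

*Constancy of $\phi$.* Take $G$ and its maximum point $q$ as in Step 3. Since $DG(q)=0$, at $q$ we have
$$
Dv=\lambda\,Du,\qquad \lambda=\frac{t+v}{t-u}>0 .
$$
The positive definite matrix $(D^2u)^{1/2}(a^{ij})(D^2u)^{1/2}$ has trace at most $N$, so $(a^{ij})\le N(u^{ij})$. Thus, at $q$,
$$
a^{ij}u_iv_j=\lambda\,a^{ij}u_iu_j\le N\lambda\,u^{ij}u_iu_j=N\,u^{ij}u_iv_j=N(u+v).
$$
If $u+v>6N$ at $q$, this and (5) would give
$$
0\le -LG=L(uv)\le\tfrac12(u+v)(6N-u-v)<0 .
$$
Hence $q\in K'$. The rest of Step 3 applies word for word, with $K'$ in place of $K$. $\qquad\blacksquare$

**Corollary 3.** *Every smooth solution of $\log\det(u_{\alpha\bar\beta})=\frac12x\cdot Du-u$ on $\mathbb C^m=\mathbb R^{2m}$ with positive definite real Hessian is quadratic.*

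*Proof.* Write $\log\det(u_{\alpha\bar\beta})=F(D^2u)$. Then $F(sB)=F(B)+m\log s$ for $s>0$, so $a^{ij}u_{ij}=m$. For $\xi\ne0$ and $\ell(x)=\xi\cdot x$, we have $a^{ij}\xi_i\xi_j=u^{\alpha\bar\beta}\ell_\alpha\ell_{\bar\beta}>0$. So Theorem 2 applies. $\qquad\blacksquare$

This is the equation for self-shrinking potentials of the Kähler–Ricci flow. The statement of Corollary 3 was announced in the abstract of [W1]. The later paper [W2] obtains it only when $u$ is toric or the eigenvalues of $(u_{\alpha\bar\beta})$ are uniformly comparable. The introduction of [PW] records further work covering $S^1$-symmetric solutions and convex *proper* solutions. I have not seen the proofs in that further work or in [W1].
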